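\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vep}{\varepsilon}
\newcommand{\bu}{$\bullet$\ }
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vS}{\boldsymbol{\Sigma}}

\begin{document}

\title{Masses and spin of Dark Matter particles from sum rules for lepton and dijet momenta at the $e^+e^-$ Linear Collider}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stable Dark Matter particle $D$ with a charged partner $D^\pm$ can be studied in the process $e^+e^-\to D^+D^-\to DDW^+W^-$. The known methods extract the two masses from edges, kinks or fitted shapes of distributions.

We show that both squared masses are explicit rational functions of a few averages of the visible momenta. One more ratio of averages separates spin $0$ from spin $1/2$. The same formulas hold for real and virtual $W$, and neither the $W$ width nor the jet energy resolution shifts them.

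The main results are the following. 1) For any spin and any production mechanism, polarization effects can be removed exactly by a combination of lepton and dijet momenta. Apart from degenerate cases, the data themselves fix this combination. 2) For parity-conserving gauge couplings, the {\it lepton + dijet} events suffice, the jet energy scale cancels, and collinear beam radiation enters through two numbers only. 3) In the latter models with spin $0$ or $1/2$, a sample of $N$ ideal signal events gives the mass of $D^\pm$ with a relative error below $0.6/\sqrt N$, at all masses and beam energies.
\end{abstract}

\section{Introduction}

\subsection{Models}\label{secmod}

We consider models with the following properties.
\begin{enumerate}
\item There are a stable neutral particle $D$ of mass $M_D$ and a charged particle $D^\pm$ of mass $M_+$ and spin $s_D$. The latter decays as $D^\pm\to DW^\pm$. The $W$ may be real or virtual, and we denote its effective mass by $M^*$. The fermions from its decay are treated as massless.
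\item The width of $D^\pm$ is negligible, so that the amplitude factorizes into production and two decays. All spin correlations are kept.
\item The decays of $D^+$ and $D^-$ are CP conjugate to each other.
\end{enumerate}

\bu We call a model {\it vector-like} if, in addition,
\begin{itemize}
\item[(V1)] the vertex $D^\pm DW^\mp$ conserves parity;
\item[(V2)] the pair is produced by annihilation into $\gamma$ and $Z$, and the vertices $D^+D^-\gamma$, $D^+D^-Z$ conserve parity.
\end{itemize}
Examples are the Inert Doublet Model ($s_D=0$) and the minimal fermion model of \cite{BFGLP} ($s_D=1/2$).

\bu The MSSM with a generic chargino is not vector-like. It has chiral couplings and $t$-channel sneutrino exchange. Such models are treated in sect.~\ref{secgen}. In all three examples $D$ and $D^\pm$ have the same spin.

\subsection{The problem}

The task is to find $M_+$, $M_D$ and $s_D$ from data at one beam energy $E=\sqrt s/2>M_+$. The standard method uses the edges of the dijet energy spectrum (see, e.g., \cite{ILC}). Other edge variables were built from the mass shell conditions in \cite{HKSS,XBYYY,YZZZ}. For our process they require the momenta of both $W$'s, so all these edges are smeared by the jet energy resolution.

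Ginzburg \cite{G} proposed to combine the upper dijet edge with a singular point of the lepton energy spectrum, and to infer the spin from the size of the cross section. The smearing of these points by the $W$ width and by radiation was left open there. The most complete development of this approach known to us is that of Belyaev et al.\ \cite{BFGLP}. They simulated two vector-like models with backgrounds, found the masses by template fits, and found the spin from the angular distribution of dijets.

The lepton spectrum has limitations which do not depend on the detector (Appendix~\ref{appspec}). It cannot fix $M_+$ without information about the decay. For a real $W$, the positions of the singular points can admit two solutions for the masses. For a virtual $W$, the peak used in \cite{G} is in general not a singular point of the spectrum.

Here we use instead the correlation between the decay products of {\it different} $D^\pm$'s. For vector-like models the result for $M_+$ is
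\[
M_+^2=E^2\,\frac{\la \vep E_j+\vk_\ell\cdot\vk_j\ra}{\la\vep\ra\la E_j\ra},
\]
where $(\vep,\vk_\ell)$ and $(E_j,\vk_j)$ are the four-momenta of the lepton and of the dijet, and the brackets denote the average over events. No singular point has to be located and no shape has to be fitted.

Several ingredients are known. The invariance of $E_1E_2+\vk_1\cdot\vk_2$ under opposite boosts is due to Tovey \cite{Tovey}, who used the endpoint of its transverse version. Averages of lepton observables were used to measure masses in \cite{KSSY,FM}, where the decay distribution is taken from theory. Correlations between the two sides of an event were used to eliminate unknown decay parameters in \cite{CDDKZ}, with the masses taken as known. The $\sin^2\Theta$ law for scalar pairs is a standard test of spin \cite{spin}. To our knowledge, the mass formulas below, the removal of polarization effects at unknown masses, and the uniform error bound are new.

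The sum rules are derived in sect.~\ref{secmain}. Their distortions and their use are discussed in sect.~\ref{secsum}. Appendix~\ref{appdeg} deals with the degenerate cases and Appendix~\ref{appstat} with statistical errors. All results are analytic. We report no simulation.

\subsection{Scale of event numbers}\label{secscale}

For illustration we use the benchmark BP1 of \cite{BFGLP},
\be
E=250~\mbox{GeV},\qquad M_+=160~\mbox{GeV},\qquad M_D=60~\mbox{GeV}.\label{BP}
\ee
According to \cite{BFGLP}, a luminosity of 500~fb$^{-1}$ gives of the order of $10^4$ scalar pairs or $10^5$ fermion pairs. About 0.3 of them yield $e$ or $\mu$ plus a dijet. We therefore take $N=3\cdot10^3$ and $N=3\cdot10^4$ such events, respectively.

\section{The process $e^+e^-\to D^+D^-$}\label{secmain}

In this section the beams are monochromatic, with any polarization, and the detector is ideal. Indices 1 and 2 refer to $D^-$ and $D^+$. These particles move along the unit vectors $\vn_1=\vn$ and $\vn_2=-\vn$, with
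\be
\gamma=E/M_+,\qquad \beta=\sqrt{1-M_+^2/E^2}.
\ee
The angle between $\vn$ and the beam axis $z$ is $\Theta$. The superscript $r$ marks quantities in the rest frame of the parent, reached by a pure boost. In particular, the energy of $W$ in this frame is
\be
E^r_W=\frac{M_+^2-M_D^2+M^{*2}}{2M_+}.\label{Er}
\ee

\subsection{The observables}

Each $D^\pm$ gives one visible four-momentum $k_A$. It is either that of the charged lepton ($A=\ell$) or that of all hadrons from the $W$ (the dijet, $A=j$). A prime marks the momentum on the other side of the event. We define
\be
k\circ k'=k^0k'^0+\vk\cdot\vk'.
\ee
This is the Minkowski product of $k$ with the spatial reflection of $k'$. Reflection turns the boost of $D^+$ into that of $D^-$. Hence \cite{Tovey}
\be
k\circ k'=k^r\circ k'^{\,r}.\label{contra}
\ee

From the $\ell\ell$, $\ell j$ and $jj$ events we form a two-component vector and four symmetric $2\times2$ matrices,
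\be
\begin{gathered}
e_A=\la k_A^0\ra,\qquad T_{AB}=\la k_A\circ k'_B\ra,\qquad C_{AB}=\la k_A^0k_B'^0\ra-e_Ae_B,\\
K_{AB}=-\la\vk_A\cdot\vk'_B\ra,\qquad K^\perp_{AB}=-\la\vk_{A\perp}\cdot\vk'_{B\perp}\ra .
\end{gathered}\label{obs}
\ee
Here $\perp$ means transverse to the beam. The two charge assignments enter every average with equal weights, so the charge of a dijet is not needed.

\subsection{Mean momentum of a decay product}\label{secmean}

Let $d\Gamma$ be the differential decay matrix of $D^-$ in channel $A$, divided by the partial width. It acts on the $2s_D+1$ spin states. A rotation of the final state replaces it by $U\,d\Gamma\,U^\dagger$, where $U$ is the spin rotation matrix. Therefore $\int d\Gamma$ and $\int k^{r0}d\Gamma$ commute with all rotations, while $\int\vk^rd\Gamma$ is a vector operator. Schur's lemma and the Wigner--Eckart theorem give
\be
\int d\Gamma=1,\qquad \int k_A^{r0}\,d\Gamma=a_A,\qquad \int\vk_A^r\,d\Gamma=b_A\mathbf J,\label{WE}
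\ee
where $\mathbf J$ is the spin operator. Thus, {\it for any spin, the decay enters the mean momentum through two real numbers only}. For scalars we put $b_A=0$.

CP reverses momenta and preserves spins, so $D^+$ has the same $a_A$ and the opposite $b_A$. We absorb this sign by defining
\[
\vS_1=\mathbf J_1,\qquad \vS_2=-\mathbf J_2,\qquad h_i=\vS_i\cdot\vn_i .
\]

Events are distributed as ${\rm Tr}\,[\varrho(\vn)\,d\Gamma_1\otimes d\Gamma_2]\,d\vn$, where $\varrho(\vn)$ is the production density matrix. Since $\int d\Gamma=1$, the distribution on one side does not depend on the channel chosen on the other side. Moreover, consider any average which is at most linear in the momentum from each side. In it we may replace $k^r_A$ by the operator $(a_A,\,b_A\vS_i)$ and average with $\varrho$. After the boost to the laboratory frame this rule reads
\be
k_A^0\to\gamma(a_A+\beta b_Ah_i),\qquad
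\vk_A\to\gamma\beta a_A\vn_i+b_A\left[\vS_i+(\gamma-1)h_i\vn_i\right].\label{rule}
\ee

\subsection{Sum rules for arbitrary spin and couplings}\label{secgen}

Write $a=(a_\ell,a_j)$ and $b=(b_\ell,b_j)$ as columns, and set
\[
\bar h=\la h_1+h_2\ra/2,\qquad \kappa=\la h_1h_2\ra-\bar h^2,\qquad \tau=\la\vS_1\cdot\vS_2\ra .
\]
Eqs.~\eqref{contra} and \eqref{rule} give
\be
e=\gamma(a+\beta\bar h\,b),\qquad T=aa^{\sf T}+\tau\,bb^{\sf T},\qquad C=\gamma^2\beta^2\kappa\;bb^{\sf T}.\label{sum}
\ee

Every spin-dependent term contains $b$. Let $w=(w_\ell,w_j)$ be a vector with
\be
w\cdot b=0,\qquad w\cdot a\ne0.\label{wdef}
\ee
By \eqref{rule}, the combination $w_\ell k_\ell+w_jk_j$ acts in our averages as $w\cdot a$ times the four-velocity of the parent. Therefore
\be
\begin{gathered}
w\cdot e=\gamma\,(w\cdot a),\qquad Tw=(w\cdot a)\,a,\\
w^{\sf T}Kw=\gamma^2\beta^2(w\cdot a)^2,\qquad
w^{\sf T}K^\perp w=\gamma^2\beta^2(w\cdot a)^2\la\sin^2\Theta\ra .
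\end{gathered}
\ee
The first line gives $\gamma^{-2}=w^{\sf T}Tw/(w\cdot e)^2$ and $a=\gamma\,Tw/(w\cdot e)$. On the other hand, \eqref{Er} gives $2M_+a_j=M_+^2-M_D^2+\la M^{*2}\ra$, where $M^{*2}=k_j^2$. We obtain
\be
\boxed{\begin{gathered}
M_+^2=E^2\,\frac{w^{\sf T}Tw}{(w\cdot e)^2},\qquad
M_D^2=M_+^2+\la k_j^2\ra-2E\,\frac{(Tw)_j}{w\cdot e},\\
R\equiv\la\sin^2\Theta\ra=\frac{w^{\sf T}K^\perp w}{w^{\sf T}Kw}.
\end{gathered}}\label{general}
\ee

It remains to find $w$ without knowing the couplings. By \eqref{sum}, the measured matrix $C$ is proportional to $bb^{\sf T}$. Hence, if $C\neq0$, the condition $w\cdot b=0$ is equivalent to
\be
\boxed{\;Cw=0\;}\label{null}
\ee
and is solved by $w=(C_{\ell j},-C_{\ell\ell})$ or $w=(C_{jj},-C_{\ell j})$, whichever is nonzero. In words, one takes the combination of lepton and dijet energies which is uncorrelated with the other side of the event. If $b=0$, as for scalars, then $C=0$ and any $w$ with positive components can be used.

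The construction fails only if $b\ne0$ and either $\kappa=0$ or $b$ is parallel to $a$. For fermions these cases are exceptional (Appendix~\ref{appdeg}).

\subsection{Vector-like models: lepton + dijet events only}\label{secvec}

In vector-like models three simplifications occur, for any spin.

a) After summation over all hadronic states, the $W$ decay tensor is built from $g^{\mu\nu}$ and $k_j^\mu k_j^\nu$, so it conserves parity. By (V1), the distribution of the dijet momentum conserves parity as well. In \eqref{WE}, $\vk_j^r$ is a polar vector and $\mathbf J$ is an axial one. Hence $b_j=0$.

b) The lepton energy in the rest frame of $D^\pm$ is
\be
\vep^r=(E_W^r+c\,p_W^r)/2,\label{epsr}
\ee
where $p_W^r$ is the momentum of $W$ and $c$ is the cosine of the lepton helicity angle in the $W$ frame. The number $a_\ell$ can be computed for an unpolarized parent. By (V1), the $W$ helicities $+1$ and $-1$ are then equally probable at each $M^*$, so the distribution of $c$ is even. Hence $a_\ell=a_j/2$.

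c) By (V2), the pair is created by the spatial components of a vector current. With spins quantized along a fixed axis, parity changes the amplitude under $\vn\to-\vn$ by an overall sign at most. Thus
\be
\varrho(-\vn)=\varrho(\vn).\label{even}
\ee
The $h_i$ are odd in $\vn$, so $\bar h=0$.

Now \eqref{sum} gives $\la\vep\ra=\gamma a_\ell$, $\la E_j\ra=\gamma a_j=2\la\vep\ra$ and $T_{\ell j}=a_\ell a_j$. In $K_{\ell j}$ and $K^\perp_{\ell j}$ the term with $b_\ell$ is odd in $\vn$ and drops out. Together with \eqref{Er}, this yields
\be
\boxed{\begin{gathered}
M_+^2=E^2\,\frac{\la \vep E_j+\vk_\ell\cdot\vk_j\ra}{\la\vep\ra\la E_j\ra},\qquad
R=\frac{\la\vk_{\ell\perp}\cdot\vk_{j\perp}\ra}{\la\vk_\ell\cdot\vk_j\ra},\\
M_D^2=M_+^2\left(1-\frac{4\la\vep\ra}{E}\right)+\frac{4\la\vep\ra^2}{\la E_j\ra^2}\,\la k_j^2\ra .
\end{gathered}}\label{vector}
\ee
The factor in front of $\la k_j^2\ra$ equals 1 for an ideal detector. We keep it because it makes all three formulas invariant under a rescaling of $k_j$.

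\subsection{Additional decay channels}

The derivation of $M_+$ and $R$ in \eqref{general} did not use the kinematics of the decay. Channel $A$ can be any rotation-invariant set of decays, provided it is defined in the same way in all samples. It may include leptons from $W\to\tau\nu$. It may also include the cascade $D^\pm\to D^AW^\pm\to D\nu\bar\nu W^\pm$ through a heavier neutral particle $D^A$. These additions only change $a$ and $b$. The same holds for $M_+$ and $R$ in \eqref{vector} if the vertex with $D^A$ also conserves parity.

The formulas for $M_D$ do change. If a fraction $r$ of leptons comes from $\tau$ and carries on average a share $\bar z$ of its momentum, then $\la\vep\ra$ in the last line of \eqref{vector} must be divided by the known number $1-r(1-\bar z)$. If cascades are present, $M_D^2$ is replaced by the mean squared mass of the system recoiling against $W$.

\section{The overall picture}\label{secsum}

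\subsection{Distortion of the sum rules}\label{secdist}

{\bf 1. Width of $W$ and radiation in the decay.} No line shape of $W$ was assumed, so its width needs no correction. Gluon emission and hadronization do not change $k_j$. Photon emission within a decay is a part of $d\Gamma$ and does not affect $M_+$ or $R$ in \eqref{general}. We neglect QED corrections to \eqref{Er} and to the relations a)--c), as well as those which connect production with decay.

{\bf 2. Jet energy resolution and scale.} Suppose that, for a given true event, the measured dijet momentum has mean $\lambda k_j$ and its square has mean $\lambda^2k_j^2$, with a constant $\lambda$. Suppose also that errors on different sides are independent. This is so if the dijet consists of massless particles with exact directions, whose energies are mismeasured independently with a common mean response $\lambda$. The size and shape of the errors are arbitrary.

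The averages \eqref{obs} are linear in each dijet momentum, so {\it the resolution drops out of them}. The scale $\lambda$ cancels in all of \eqref{vector}. In \eqref{general} it cancels in $M_+$ and $R$, since \eqref{null} rescales $w_j$ by $1/\lambda$. It is needed there only for $M_D$, and for a real $W$ it is fixed by the dijet mass.

Jets need not be paired. In $\ell j$ events, $k_j$ is the sum of all hadron momenta. In $jj$ events this sum is $Q=k_j+k_j'$, and
\[
T_{jj}=\tfrac12\la Q\circ Q\ra_{jj}-\la k_j\circ k_j\ra_{\ell j},
\]
because one-sided distributions are the same in both samples. The other $jj$ entries are obtained in the same way.

{\bf 3. Initial state radiation and beamstrahlung.} Let the radiation be collinear with the beams. The pair then has a mass $\sqrt{s'}$ and a rapidity $Y$ along $z$. We assume only that their distribution is even in $Y$. Denote
\[
\bar s=\la s'\ra,\qquad \bar E=\tfrac12\la\sqrt{s'}\cosh Y\ra .
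\]

Consider a vector-like model, with the lepton coming from $D^-$ (the other charge is treated alike). By \eqref{rule}, $k_\ell\to a_\ell u_1+b_\ell S$ and $k_j\to a_ju_2$. Here $u_i$ are the four-velocities of the parents and, in the frame of the pair, $S=(\gamma\beta h_1,\ \vS_1+(\gamma-1)h_1\vn)$. In this frame $S^0$ and $\mathbf u_i$ are odd in $\vn$, while $\mathbf S$ and $u_i^0$ are even. By \eqref{even}, the only averages with $S$ which can survive are $\la\mathbf S\ra$, $\la S^0\mathbf u_2\ra$ and $\la\mathbf Su_2^0\ra$. The last two enter neither the Minkowski product nor the transverse product. The first enters $\la\vep\ra$ with a factor $\sinh Y$ and averages to zero. Since $u_1\cdot u_2=s'/(2M_+^2)-1$, we find
\[
\begin{gathered}
e_A=a_A\frac{\bar E}{M_+},\qquad
\la k_\ell\cdot k_j\ra=a_\ell a_j\left(\frac{\bar s}{2M_+^2}-1\right),\\
\la\vk_{\ell\perp}\cdot\vk_{j\perp}\ra=-a_\ell a_j\frac{\la p^2\sin^2\Theta\ra}{M_+^2},
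\end{gathered}
\]
where $p^2=s'/4-M_+^2$, and $\Theta$ refers to the frame of the pair. Therefore
\be
\boxed{\begin{gathered}
M_+^2=\frac{\bar s}{2}-\bar E^2\,\frac{\la\vep E_j-\vk_\ell\cdot\vk_j\ra}{\la\vep\ra\la E_j\ra},\\
\bar R\equiv\frac{\la p^2\sin^2\Theta\ra}{\la p^2\ra}
=\frac{-\la\vk_{\ell\perp}\cdot\vk_{j\perp}\ra}{\la\vep E_j-\vk_\ell\cdot\vk_j\ra-\la\vep\ra\la E_j\ra\,\bar s/(4\bar E^2)} .
\end{gathered}}\label{ISR}
\ee
The formula \eqref{vector} for $M_D$ holds with $E\to\bar E$.

No deconvolution is required. The numbers $\bar s$ and $\bar E$ are inputs. They are averages of the luminosity spectrum weighted with the cross section, and must be evaluated consistently with the resulting mass and spin.

For general models, the first formula \eqref{ISR} holds with both momenta replaced by $w_\ell k_\ell+w_jk_j$, by the same computation without $S$. However, radiation itself correlates the two energies and adds a term to $C$. The determination of $w$ from \eqref{null} is therefore exact only for monochromatic beams.

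{\bf 4. Cuts and backgrounds.} The sum rules refer to the full phase space. A known background can be subtracted from each sum over events, and a known nonzero efficiency can be compensated by weights. Regions which are lost completely require a model-dependent correction. We do not evaluate these effects.

\subsection{Masses}

{\it M1)} In a vector-like model, both masses follow from \eqref{vector}, or from \eqref{ISR} if radiation is included. Consider the estimate \eqref{vector} with $N$ signal events, under the conditions of sect.~\ref{secmain}. We prove in Appendix~\ref{appstat} that for $s_D=0$ and $s_D=1/2$, to leading order in $1/N$, its standard deviation obeys
\be
\boxed{\;\frac{\delta M_+}{M_+}<\frac{0.6}{\sqrt N}\;}\label{bound}
\ee
for all $M_D<M_+<E$, with real or virtual $W$. The errors at the point \eqref{BP} are given in Table~\ref{tab}.

\begin{table}[htb]\centering
\caption{\it Statistical errors of \eqref{vector} at the point \eqref{BP}, from Appendix~\ref{appstat} (signal only, narrow $W$, monochromatic beams, ideal detector). For $s_D=1/2$ the errors are upper bounds.}\label{tab}\vspace{2mm}
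\begin{tabular}{|c|c||c|c|c|c|}\hline
$s_D$&$N$&$\delta M_+$, GeV&$\delta M_D$, GeV&$R$&$\delta R$\\\hline
0&$3\cdot10^3$&0.80&1.03&0.800&0.0064\\\hline
1/2&$3\cdot10^4$&0.26&0.36&0.634&0.0028\\\hline
\end{tabular}
\end{table}

For orientation, \cite{BFGLP} reports an accuracy of a few percent at 500~fb$^{-1}$ for fermions, and needs about 40 times more luminosity for scalars. Those figures include backgrounds, cuts and radiation, while ours do not. The table shows that passing to averages retains good statistical power. It is not a forecast for a real experiment.

{\it M2)} If the couplings are unknown, one measures $C$, solves \eqref{null} and uses \eqref{general}. The assumptions can be tested on the same data. All models of sect.~\ref{secmod} predict $\det C=0$, and (V1) predicts $C_{\ell j}=C_{jj}=0$. In nondegenerate cases the result is a smooth function of sample means, so its error decreases as $1/\sqrt N$. The coefficient can be large near the degenerate cases, and we claim no analogue of \eqref{bound} here.

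\subsection{Spin of $D$-particles}

\bu In annihilation through $\gamma$ and $Z$, the pair has total angular momentum 1, with projection $\pm1$ on the beam. States with helicity difference 0 are distributed as $\sin^2\Theta$, which gives $\la\sin^2\Theta\ra=4/5$. States with helicity difference $\pm1$ are distributed as $(1\pm\cos\Theta)^2$, which gives $3/5$. If $f$ is the fraction of the latter states, then $R=(4-f)/5$.

For scalars $f=0$. For fermions, let $g_V$ and $g_A$ be the effective vector and axial couplings at a given electron helicity. The standard helicity amplitudes give the relative weights
\be
(+-),\,(-+):\ \ (g_V\pm\beta g_A)^2;\qquad (++)\mbox{ and }(--)\mbox{ together}:\ \ g_V^2(1-\beta^2).\label{weights}
\ee
The first two add up to at least $2g_V^2$, so $f\ge2/3$. Thus
\be
\boxed{\;R=\tfrac45\ \ \mbox{for}\ s_D=0,\qquad \tfrac35\le R\le\tfrac23\ \ \mbox{for}\ s_D=\tfrac12\;}\label{spin}
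\ee
The value of $R$ is measured without the masses, the luminosity or a decay model. In vector-like models \eqref{spin} also holds with radiation, since $\bar R$ in \eqref{ISR} is a weighted mean of $R$ over $s'$. At the point \eqref{BP}, about 200 ideal signal events separate the two spins by five standard deviations.

\bu With $t$-channel exchange, \eqref{general} still measures $\la\sin^2\Theta\ra$, but \eqref{spin} need not hold. In the MSSM it is restored by a right-handed electron beam, which does not couple to the sneutrino. For any production mechanism, \eqref{sum} shows that $C\ne0$ or $\det T\neq0$ excludes $s_D=0$.

\section{Conclusions}

The masses of $D^\pm$ and $D$, and a number which distinguishes scalars from fermions, are given in closed form by averages of visible momenta. Compared with the methods based on singular points and templates \cite{G,BFGLP}, this has the following advantages.

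1) The solution is unique and has the same form for real and virtual $W$.

2) It is not shifted by the $W$ width or by the jet energy resolution. In vector-like models it is also independent of the jet energy scale, and collinear beam radiation is included exactly.

3) Apart from degenerate cases, the masses are obtained without knowing the spin, the couplings or the production mechanism.

4) In vector-like models, the statistical error obeys the uniform bound \eqref{bound}.

Two tasks remain: a study with realistic acceptance and backgrounds, and the treatment of beam radiation in \eqref{null} for chiral models.

\appendix

\section{Degenerate cases for fermions}\label{appdeg}

{\bf The condition $\kappa\neq0$.} Consider annihilation with real $g_V$, $g_A$. The sum of the weights \eqref{weights} is $Z=g_V^2(3-\beta^2)+2\beta^2g_A^2$. The states $(+-)$ and $(-+)$ have $h_1=h_2=\pm1/2$, and the other two have $h_1=-h_2$. Hence
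\[
4\la h_1h_2\ra=\frac{g_V^2(1+\beta^2)+2\beta^2g_A^2}{Z},\qquad |\bar h|=\frac{2\beta|g_Vg_A|}{Z},
\]
\be
4Z^2\kappa=4(g_V^2-\beta^2g_A^2)^2-g_V^4(1-\beta^2)^2 .
\ee
This vanishes for only two values of $|g_A/g_V|$, and it is positive whenever $|g_A|\le|g_V|$. Mixing of beam helicities preserves positivity, because $\kappa$ is a concave function of $\varrho$. With $t$-channel exchange, $\kappa$ is a rational function of the couplings. It is not identically zero, as the case without exchange shows. So it vanishes only on a set of measure zero.

{\bf The condition that $b$ is not parallel to $a$.} Take a purely left-handed or purely right-handed vertex $D^\pm DW^\mp$. As in top quark decay, the squared amplitude is proportional to $[(P\pm M_+\xi)\cdot q_1]\,(p_D\cdot q_2)$. Here $P$ and $\xi$ are the momentum and polarization vectors of the parent, and $q_{1,2}$ are the momenta of $\ell$ and $\nu$ in some order. The particle with momentum $q_1$ is distributed as $1\pm\cos\theta$ about the spin. It therefore has $|b/a|=2/3$.

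The angular distribution of $W$ is also linear in $\cos\theta$, with slope at most 1 in modulus. Hence $|b_j|\le\frac23\la p^r_W\ra<\frac23a_j$. The neutrino has the coefficients $a_j-a_\ell$ and $b_j-b_\ell$. If $b$ were parallel to $a$, the ratio $b/a$ would be the same for $\ell$, $\nu$ and $W$, which is a contradiction.

For a general mixture of the two chiralities, $a_\ell b_j-a_jb_\ell$ is a rational function of the couplings. We have shown that it is not identically zero, so it too vanishes only on a set of measure zero.

\section{Statistical errors}\label{appstat}

We consider vector-like models with $s_D\le1/2$. All variables are bounded. To leading order in $1/N$, the error of a smooth function of sample means is therefore the mean of independent one-event contributions, found by linearization.

Write
\[
k^r_\ell=a_\ell(1+x_0,\,\mathbf x),\qquad k_j^r=a_j(1+y_0,\,\mathbf y),
\]
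\[
v_\ell=\la x_0^2\ra,\quad \rho_\ell=\la\mathbf x^2\ra=1+v_\ell,\qquad v_j=\la y_0^2\ra,\quad \rho_j=\la\mathbf y^2\ra .
\]
Here $\la x_0\ra=\la y_0\ra=0$. Let $x_\parallel$ and $y_\parallel$ be the components along the directions of the respective parents. Then
\[
\vep/\la\vep\ra=1+x_0+\beta x_\parallel,\qquad E_j/\la E_j\ra=1+y_0+\beta y_\parallel .
\]

For $s_D\le1/2$, the distribution of one momentum is at most linear in the spin. For the dijet the linear term is forbidden by (V1). Thus $(y_0,\mathbf y)$ is isotropic and independent of the rest of the event. For the lepton, $\la x^mx^n\ra=\rho_\ell\delta^{mn}/3$ at any polarization. Also $\la x_\parallel\ra=\la x_0x_\parallel\ra=0$, because $\bar h=0$.

{\bf Error of $M_+$.} By \eqref{contra} and \eqref{vector}, one event contributes to $\delta M_+^2/M_+^2$ the amount
\[
\Phi=\frac{k_\ell\circ k_j}{a_\ell a_j}-\frac{\vep}{\la\vep\ra}-\frac{E_j}{\la E_j\ra}+1
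=x_0y_0+\mathbf x\cdot\mathbf y-\beta(x_\parallel+y_\parallel).
\]
By the properties just listed, the four terms are uncorrelated. Hence
\be
\frac{\delta M_+}{M_+}=\frac12\sqrt{\frac VN},\qquad
V=\la\Phi^2\ra=v_\ell v_j+\frac{\rho_\ell\rho_j}{3}+\frac{\beta^2}{3}(\rho_\ell+\rho_j).\label{V}
\ee

We now bound each quantity. By \eqref{Er}, $E_W^r$ lies between $E_0=(M_+^2-M_D^2)/(2M_+)$ and $M_+-M_D\le2E_0$. From $\la(E_W^r-E_0)(2E_0-E^r_W)\ra\ge0$ we get
\[
v_j\le\frac{(a_j-E_0)(2E_0-a_j)}{a_j^2}\le\frac18 .
\]
The momentum $p_W^r$ is largest at $M^*=0$, where it equals $E_0\le a_j$. Hence $\rho_j\le1$. In \eqref{epsr}, the mean of $c^2$ is $1/5$ for a longitudinal $W$ and $2/5$ for a transverse one. Hence $v_\ell\le v_j+\frac25\rho_j\le21/40$. Substituting these bounds and $\beta<1$ into \eqref{V} gives $V<1.42$. This proves \eqref{bound}.

{\bf Error of $M_D$.} For a narrow real $W$ we have $y_0=0$. One event then contributes to $\delta M_D^2$ the amount $c_0\Phi-c_1(x_0+\beta x_\parallel)-c_2\beta y_\parallel$, where
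\[
c_0=M_D^2-M_W^2,\qquad c_1=M_+^2-M_D^2-M_W^2,\qquad c_2=2M_W^2 .
\]
Therefore
\be
N(2M_D\,\delta M_D)^2=c_0^2V+c_1^2v_\ell+\frac{\beta^2}{3}\left[c_1(c_1+2c_0)\rho_\ell+c_2(c_2+2c_0)\rho_j\right].
\ee

{\bf Error of $R$.} One event contributes $-\vk_\ell^{\sf T}G\,\vk_j/(\beta^2e_\ell e_j)$, where $G={\rm diag}(1-R,\,1-R,\,-R)$. At fixed $\vn$,
\[
\frac{\la k_A^mk_A^n\ra}{e_A^2}=\mu_A\delta^{mn}+\nu_An^mn^n,\qquad
\mu_A=\frac{\rho_A}{3\gamma^2},\quad \nu_A=\beta^2\left(1+v_A+\frac{\rho_A}{3}\right).
\]
For the lepton there are also terms odd in $\vn$, which drop out by \eqref{even}. Squaring and averaging over $\vn$, we obtain
\be
\begin{split}
N\beta^4(\delta R)^2={}&\mu_\ell\mu_j\left[2(1-R)^2+R^2\right]+(\mu_\ell\nu_j+\mu_j\nu_\ell)R(1-R)\\
&+\nu_\ell\nu_j\left[\la\cos^4\Theta\ra-(1-R)^2\right],
\end{split}
\ee
with $\la\cos^4\Theta\ra=(3+6f)/35$.

{\bf Numbers.} At the point \eqref{BP}, with $M_W=80.4$~GeV, we have $\beta^2=0.590$, $\rho_j=0.183$ and $v_j=0$. For scalars the $W$ is longitudinal, so $v_\ell=\rho_j/5$, and $f=0$. This gives
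\[
\sqrt N\,(\delta M_+,\ \delta M_D,\ \delta R)=(44.1~\mbox{GeV},\ 56.4~\mbox{GeV},\ 0.353).
\]
For fermions $v_\ell\le2\rho_j/5$ and $f=2/(3-\beta^2)$. The three errors increase with $v_\ell$, so the same quantities are at most $(44.8~\mbox{GeV},\ 62.3~\mbox{GeV},\ 0.475)$. Table~\ref{tab} follows.

\section{Limitations of the single lepton spectrum}\label{appspec}

Let $D^\pm$ be unpolarized, with rapidity $\eta$ ($\gamma=\cosh\eta$). Let $F(x)$ be the normalized lepton energy spectrum in its rest frame. The boost spreads each $x$ uniformly over the interval $(xe^{-\eta},xe^{\eta})$. Hence the laboratory spectrum is
\be
\frac1\sigma\frac{d\sigma}{d\vep}=\frac{\Psi(\vep e^{-\eta})-\Psi(\vep e^{\eta})}{2\sinh\eta},\qquad
\Psi(x)=\int_x^\infty\frac{F(x')}{x'}\,dx'.\label{spec}
\ee

{\bf C1. Information about the decay is necessary.} Replace $\eta$ by $\eta/2$ and $\Psi(x)$ by
\[
\frac{\Psi(xe^{-\eta/2})+\Psi(xe^{\eta/2})}{2\cosh(\eta/2)} .
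\]
This function corresponds to another nonnegative normalized $F$, and \eqref{spec} is unchanged. So the spectrum alone does not determine $M_+$ when $F$ is unknown. For scalars, the formula \eqref{vector} for $M_+$ holds for every $F$.

{\bf C2. Real $W$.} Put $E_W^r=M_W\cosh\zeta$. The dijet edges are $M_W\cosh(\eta\pm\zeta)$, and the singular points of \eqref{spec} are $\frac12M_We^{\pm\eta\pm\zeta}$. Both sets are invariant under $\eta\leftrightarrow\zeta$. For example, the point \eqref{BP} shares all six positions with $M_+\approx226$~GeV, $M_D\approx27$~GeV.

{\bf C3. Virtual $W$.} Let $0<M_D<M_+$ and $M_+-M_D<M_W$. For $0<x<E_0$, the function $F(x)$ is proportional to the integral of the squared amplitude over
\[
0\le M^{*2}\le\frac{4M_+x(E_0-x)}{M_+-2x}.
\]
The limits are analytic in $x$ and the $W$ pole lies outside them, so $F$ is analytic. Therefore \eqref{spec} is singular only at $\vep=E_0e^{\pm\eta}$, and it decreases strictly between these two points.

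The peak position given in \cite{G} is $\vep_p=\frac12(M_+-M_D)e^{\eta}$. Since $E_0/2<\frac12(M_+-M_D)<E_0$, it lies between these points whenever $e^{2\eta}\ge2$, that is, for $\beta\ge1/3$. It is then neither a peak nor a singular point. For $E=250$~GeV, $M_+=120$~GeV and $M_D=50$~GeV, the spectrum decreases from 12.7~GeV onwards, whereas $\vep_p=137$~GeV.

\end{document}
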